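\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{rmk}{Remarks}

\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\T{\mathcal{T}}

\title{Critical weight of the vertex reinforced jump process\\ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the critical weight of the vertex reinforced jump process on $\Z^d$, which is also the critical inverse temperature of the $H^{2|2}$ model, is asymptotic to $\pi/(32d^2\log^2d)$. This is the value given by the regular tree of degree $2d$, so the localization bound of Disertori and Spencer~\cite{DS} is asymptotically exact. The proof builds trees inside the lattice and uses on them the independent inverse Gaussian environment of~\cite{CZ}.
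\end{abstract}

\section{Introduction and results}

Consider a connected, locally finite graph $\G$ whose edges carry positive weights $(W_{xy})$. The vertex reinforced jump process (VRJP) is the continuous time walk $(X_t)$ which, given its past and given $X_t=x$, jumps to a neighbour $y$ at rate
\[
W_{xy}\Big(1+\int_0^t\mathbf 1_{\{X_s=y\}}\,ds\Big).
\]
We write VRJP$(W)$ when all the weights equal a number $W>0$.

The process was first studied by Davis and Volkov~\cite{DV}. Sabot and Tarr\`es~\cite{ST} showed that a time change turns it into a random walk in a random environment, whose law is the $H^{2|2}$ sigma model at inverse temperature $W$. From~\cite{DS} and~\cite{DSZ} they deduced that VRJP$(W)$ on $\Z^d$, $d\ge3$, is recurrent for small $W$ (see also~\cite{ACK}) and transient for large $W$. Poudevigne~\cite{Pou} proved that a single critical weight $W_c(\Z^d)$ separates the two regimes. The question addressed here is the size of $W_c(\Z^d)$.

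On trees the critical weight is known exactly. Let $A_w$ be an inverse Gaussian variable with mean $1$ and variance $1/w$,
\begin{equation}\label{eq:IG}
\P(A_w\in da)=\sqrt{\frac{w}{2\pi a^3}}\exp\Big\{-\frac{w(a-1)^2}{2a}\Big\}\,da,\qquad a>0,
\end{equation}
and put $\mu(w)=\E[\sqrt{A_w}]$.

\begin{thm}[Basdevant \& Singh~\cite{BS}]\label{thm:tree}
On the tree in which every vertex has $b\ge2$ children, VRJP$(W)$ is recurrent if and only if $b\mu(W)\le1$.
\end{thm}

Chen and Zeng~\cite{CZ} gave the explanation on which this paper is built. On a tree, the ratios of the environment along the edges are independent copies of $A_W$. The logarithms of the conductances are then governed by a branching random walk, and $s\mapsto\E[A_W^s]$ is symmetric about $s=\frac12$, where it takes its minimum $\mu(W)$.

As $w\to0$ one has $\mu(w)\sim\sqrt{2w/\pi}\,\log(1/w)$. The critical weight of the $2d$-regular tree is therefore asymptotic to
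\[
W_*(d):=\frac{\pi}{32\,d^2\log^2d}.
\]
The localization condition of~\cite{DS}, used as in~\cite{ST}, gives $W_c(\Z^d)\ge(1-o(1))W_*(d)$. In the other direction, the transience results of~\cite{DSZ,ST} require large weights, and we know of no published upper bound on $W_c(\Z^d)$ that even tends to $0$ with $d$. Our main theorem closes this gap.

\begin{thm}\label{thm:main}
For all large enough $d$,
\begin{equation}\label{eq:main}
1-3\,\frac{\log\log d}{\log d}\ \le\ \frac{W_c(\Z^d)}{W_*(d)}\ \le\ 1+60\,\frac{\log\log d}{\log d}.
\end{equation}
In particular, $W_c(\Z^d)$ is asymptotic to the critical weight of the $2d$-regular tree.
\end{thm}

\begin{rmk}
The new part of~\eqref{eq:main} is the upper bound. The theorem is the counterpart of Kesten's result $p_c(\Z^d)\sim1/(2d)$ for percolation~\cite{Kes}. The logarithm is the analogue of the one in the threshold $K\log K$ for the Anderson model on a tree of degree $K+1$, see~\cite{AAT,Bap,AL}.
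\end{rmk}

Sabot and Zeng~\cite{SZ} attached to the VRJP a positive martingale whose limit vanishes exactly in the recurrent case; it is recalled in Section~\ref{sec:env}. Berger, Legrand, Poudevigne and Sabot~\cite{BLPS} used it to define the critical weights of half-spaces and of slabs, and the threshold $W_c^{(p)}$ above which the martingale of $\Z^d$ is bounded in $L^p$. They conjectured that $W_c(\Z^d)$ equals the half-space value, the limit of the slab values, and every $W_c^{(p)}$. These identities hold to leading order in high dimension.

\begin{coro}\label{cor}
For all large enough $d$, the bounds~\eqref{eq:main} also hold for the critical weight of the half-space $\Z^{d-1}\times\Z_+$, for that of each slab $\Z^{d-1}\times\{-j,\dots,j\}$ with $j\ge1$, and for $W_c^{(p)}$ with any $p>1$.
\end{coro}

\begin{rmk}
We have not optimized the constants, and the dimension required by the proof is very large. The method does not identify the second term in the expansion of $W_c(\Z^d)$.
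\end{rmk}

Let us describe the proof. We bound the second moment of the martingale by moving a unit mass through the lattice, with operations that can only increase this moment. The operations come from the conditioning formula of~\cite{SZ,LW} and from the convex monotonicity of~\cite{Pou}. These two tools were already combined in~\cite{BLPS} to compare $\Z^d$ with a stack of slabs. If the mass is simply moved forward, one gets a directed polymer, and the second moment method of~\cite{CD,Bol} needs $W$ of order $d^{-2}$. This is too large by a factor $\log^2d$, which we recover in three steps.

First, we may keep each vertex with probability about $1/\ell$, provided that we multiply the weights by $\ell^2$. When $\ell$ is a power of $\log d$, this hardly changes the product $b\mu$, and the remaining vertices contain regular trees whose depth is a large power of $\log d$. Second, on such a tree we use the independent environment of~\cite{CZ} to spread an atom of mass over many vertices, as soon as $b\mu$ is slightly above $1$. Third, $\Z^d$ has no room to give a tree to every atom, so we give one only to the heaviest atom in each of a family of parallel sublattices. A collision estimate controls the other atoms.

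Section~\ref{sec:env} presents the environment and the operations. Section~\ref{sec:rec} contains a short proof of the known lower bound, and Section~\ref{sec:trans} proves the upper bound. Some elementary estimates are postponed to the appendices.

\section{Random environment and comparison of networks}\label{sec:env}

\subsection{The random potential and the martingale}

A \emph{network} is a countable set with symmetric weights $W_{xy}\ge0$, finitely many of which are positive at each vertex. For a finite set $U$ of vertices and $\beta\in\mathbb R^U$, put
\[
\eta_x=\sum_{y\notin U}W_{xy}\quad(x\in U),\qquad H=\operatorname{diag}(\beta)-W_{U,U},\qquad G_U=H^{-1}.
\]
By~\cite{STZ,LW,SZ}, the measure
\begin{equation}\label{eq:nu}
\nu_U(d\beta)=\frac{\mathbf 1_{\{H\text{ positive definite}\}}}{\sqrt{(2\pi)^{|U|}\det H}}\exp\Big\{-\frac12\langle1,H1\rangle-\frac12\langle\eta,G_U\eta\rangle+\langle\eta,1\rangle\Big\}\,d\beta
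\end{equation}
is a probability. (Our $\beta$ is twice that of~\cite{STZ,SZ}.) It involves only the edges that touch $U$. Diagonal weights merely translate $\beta$, so we may discard them. The entries of $G_U$ are nonnegative, and $G_U(x,y)>0$ exactly when $x$ and $y$ are connected in $U$. Define
\[
\psi_U=G_U\eta\ \text{ on }U,\qquad\psi_U=1\ \text{ outside }U.
\]
A \emph{mass} is a finitely supported function $m\ge0$ on the vertices. We write $|m|=\sum_xm(x)$ and $\|m\|^2=\sum_xm(x)^2$. The following results are taken from the literature.

\begin{thm}\label{thm:known}
\begin{enumerate}[(a)]
\item \textup{(\cite[Lemma 5]{SZ}, \cite{LW}.)} Let $S\subset U$ and let $\beta$ have law $\nu_U$. Then $\beta_S$ has law $\nu_S$. Given $\beta_S$, the vector $\beta_{U\setminus S}$ has the law $\nu_{U\setminus S}$ of the network on $S^c$ with weights
\begin{equation}\label{eq:check}
\check W=W_{S^c,S^c}+W_{S^c,S}\,G_S\,W_{S,S^c}.
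\end{equation}
\item \textup{(\cite[Theorem 6]{Pou}, with $U^c$ collapsed to one vertex.)} Let $W^-\le W^+$, and suppose that every vertex of $U$ is connected to $U^c$ for $W^-$. For every mass $m$ and every convex $f$, the expectation of $f(\langle m,\psi_U\rangle)$ is at least as large for $W^-$ as for $W^+$.
\item \textup{(\cite[Theorem 1 and Proposition 3]{SZ}.)} Let $(U_I)$ be increasing finite connected sets that exhaust an infinite graph. Then $\psi_{U_I}(0)$ is a martingale with mean $1$, and its limit $\psi_\infty$ does not depend on the exhaustion. For VRJP$(W)$ on $\Z^d$, either $\psi_\infty=0$ a.s.\ and the process is a.s.\ recurrent, or $\psi_\infty>0$ a.s.\ and it is a.s.\ transient.
\end{enumerate}
\end{thm}

Let $T_\kappa$ be the time at which a Brownian motion with drift $-\kappa\le0$, started from $1$, hits $0$. It is stochastically decreasing in $\kappa$, and $\kappa T_\kappa$ has the law of $A_\kappa$ when $\kappa>0$. When $U=\{x\}$ and $\eta_x=\kappa$, formula~\eqref{eq:nu} says that $G_U(x,x)$ has the law of $T_\kappa$.

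The next lemma is the description of the environment on a tree given in~\cite[Theorem 3]{CZ}, written in terms of $\beta$.

\begin{lem}\label{lem:CZ}
Let the network be a finite tree with root $\rho$, and let $U$ be the set of the other vertices. For $x\in U$ with parent $x^-$, let $A(x)$ have the law of $A_{W_{xx^-}}$, independently over $x$. Put $u_\rho=0$ and $u_x=u_{x^-}+\log A(x)$. Then the vector $\beta_x=\sum_yW_{xy}e^{u_y-u_x}$, $x\in U$, has law $\nu_U$.
\end{lem}

\begin{proof}
Take $\beta$ with law $\nu_U$ and a leaf $x$, attached by an edge of weight $w$. By Theorem~\ref{thm:known}(a), the variable $A(x):=w/\beta_x$ has the law of $A_w$. If $x^-\ne\rho$, replace $\beta_{x^-}$ by $\beta_{x^-}-w^2/\beta_x=\beta_{x^-}-wA(x)$. Given $A(x)$, the resulting vector on $U\setminus\{x\}$ has the law attached to the tree without $x$. The claim follows by induction.
\end{proof}

\subsection{Four operations and notation}

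A \emph{state} is a triple $(W,U,m)$. Its \emph{cost} is
\[
\Phi(W,U,m)=\E\big[\langle m,\psi_U\rangle^2\big],
\]
with the convention that $\Phi=\infty$ if some vertex of $U$ carries mass and is not connected to $U^c$. If $m$ is supported outside $U$, the cost is $|m|^2$. Each operation below turns a state into a new, possibly random, state. A removed vertex leaves both the network and $U$.

\begin{enumerate}[(O1)]
\item \emph{Lowering.} Decrease some weights. In particular, we may remove a vertex of $U$ that carries no mass.
\item \emph{Integrating out} a set $S\subset U$ that carries no mass. Sample $\beta_S$ from $\nu_S$, remove $S$, and replace $W$ by the weights $\check W$ of~\eqref{eq:check}.
\item \emph{Pushing} a vertex $x\in U$ along $N$ of its edges with weight $w$. These edges must have weights at least $w$. Sample $A$ with the law of $A_{Nw}$, add the mass $m(x)A/N$ to each of the $N$ neighbours, and remove $x$. The weights between the other vertices do not change.
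\item \emph{Thinning} a vertex $x\in U$ that carries no mass. Let $\kappa=\sum_yW_{xy}>0$, and choose $\ell>1$ and $p\le e^{-2\kappa\ell}/\ell$. With probability $p$, multiply all the weights at $x$ by $\ell$. Otherwise remove $x$.
\end{enumerate}

\begin{lem}\label{lem:ops}
For each of these operations, the cost of the old state is at most the expected cost of the new one. For \textup{(O2)} there is equality.
\end{lem}

\begin{proof}
(O1) Let $W^-\le W^+$, and assume that the cost for $W^-$ is finite. Let $U_0$ be the set of vertices of $U$ that are not connected to $U^c$ for $W^-$. It carries no mass. In both networks, add $\delta>0$ to $\eta_x$ for every $x\in U_0$. For $W^-$ there is no edge between $U_0$ and $U\setminus U_0$, so $\nu_U$ is a product and the cost does not change. By Theorem~\ref{thm:known}(b), the cost of the modified $W^+$ is at most $\Phi(W^-,U,m)$. The density~\eqref{eq:nu} and $\psi_U$ are continuous in $\eta$, so Fatou's lemma allows us to let $\delta\to0$.

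(O2) and (O3). Let $S\subset U$. The equation $H\psi_U=\eta$ shows that $\psi_U=G_SW_{S,S^c}\psi_U$ on $S$. It also shows that, outside $S$, $\psi_U$ is the function $\psi_{U\setminus S}$ of the network $\check W$. Theorem~\ref{thm:known}(a) then gives
\begin{equation}\label{eq:elim}
\Phi(W,U,m)=\E\big[\Phi(\check W,\,U\setminus S,\,m_{S^c}+m_SG_SW_{S,S^c})\big].
\end{equation}
Two vertices of $S^c$ are connected for $\check W$ exactly when they are connected for $W$, so our convention on infinite costs is respected. This settles (O2). For (O3), lower the chosen edges to $w$ and the other edges at $x$ to $0$. Apply~\eqref{eq:elim} with $S=\{x\}$: each neighbour receives $m(x)wT_{Nw}$, which has the law of $m(x)A_{Nw}/N$. Then lower $\check W$ back to $W$.

(O4) Let $W'$ be the network without $x$, and let $q=(W_{xy})_y$. For $t\ge0$, let $F(t)$ be the cost of $(W'+t\,qq^{\mathsf T},U\setminus\{x\},m)$. By (O1), $F$ is nonincreasing. By (O2), the old cost is $\E[F(T_\kappa)]$, and the cost after multiplication by $\ell$ is $F_\ell:=\E[F(\ell^2T_{\ell\kappa})]$. The cost after removal of $x$ is $F(0)\ge F_\ell$. The Brownian motion that defines $T_\kappa$ reaches $\ell$ before $0$ with probability
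\[
p'=\frac{e^{2\kappa}-1}{e^{2\kappa\ell}-1}\ge\frac{e^{-2\kappa\ell}}{\ell}\ge p.
\]
On this event, the strong Markov property and Brownian scaling show that the remaining time has the law of $\ell^2T_{\ell\kappa}$. Hence
\[
\E[F(T_\kappa)]\le p'F_\ell+(1-p')F(0)\le pF_\ell+(1-p)F(0).\qedhere
\]
\end{proof}

The proof of (O4) uses a one-vertex form of the Markov property of the Brownian representation of $\beta$ in~\cite{SZ2}.

A \emph{strategy} is a sequence of operations of bounded length. Each operation is chosen according to the earlier outcomes and uses fresh randomness. By Lemma~\ref{lem:ops}, if a strategy starts from a unit mass at $0$ and ends with a mass $m$ supported outside $U$, then
\begin{equation}\label{eq:strategy}
\E[\psi_U(0)^2]\le\E[|m|^2].
\end{equation}
Throughout the paper $d$ is large, the constants $C$ and those in $O(\cdot)$ are absolute, and
\[
\lambda=\log d,\qquad\theta=\frac{\log\lambda}{\lambda}.
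\]

\section{Recurrence: a short proof of the lower bound}\label{sec:rec}

The argument is the fractional moment method, in the spirit of~\cite{DS,CoZ}.

\begin{prop}\label{prop:rec}
Let $\G$ be an infinite connected subgraph of $\Z^d$ that contains $0$. If $(2d-1)\mu(W)<1$, then $\psi_\infty=0$ a.s.
\end{prop}

\begin{proof}
For $x\in S\subset U$ and $y\in S\setminus\{x\}$, Schur's formula gives
\[
G_S(x,y)=G_S(x,x)\sum_{x'\in S\setminus\{x\}}W_{xx'}G_{S\setminus\{x\}}(x',y).
\]
Iterating this identity, we get
\[
\psi_U(0)=\sum_\gamma\prod_{i=0}^{|\gamma|-1}Wg_i,\qquad g_i=G_{S_i}(\gamma_i,\gamma_i),\quad S_i=U\setminus\{\gamma_0,\dots,\gamma_{i-1}\}.
\]
The sum is over the self-avoiding paths $\gamma$ from $0$, stopped at their first exit from $U$.

By Theorem~\ref{thm:known}(a), given $\beta_{S_{i+1}}$, the variable $g_i$ has the law of $T_\kappa$ for some $\kappa$. If $i\ge1$, then $\kappa\ge W$ because of the edge from $\gamma_i$ to $\gamma_{i-1}\notin S_i$. In that case $\E[\sqrt{Wg_i}\mid\beta_{S_{i+1}}]\le\mu(W)$. The variables $g_j$ with $j>i$ are functions of $\beta_{S_{i+1}}$, and $g_0$ does not depend on $\gamma$. Therefore
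\[
\E\Big[\sqrt{\psi_U(0)/g_0}\Big]\le2d\sqrt W\sum_{j\ge\operatorname{dist}(0,U^c)}\big((2d-1)\mu(W)\big)^{j-1},
\]
which tends to $0$ as $U$ increases to $\G$. Since $g_0$ is stochastically smaller than $T_0$, we conclude that $\psi_U(0)\to0$ in probability.
\end{proof}

Take $W=(1-3\theta)W_*(d)$. Then $\log(1/W)=2\lambda(1+\theta+O(1/\lambda))$. Lemma~\ref{lem:IG}(i) below gives
\[
(2d-1)\mu(W)=1-\theta/2+O(1/\lambda)<1.
\]
This proves the lower bound in~\eqref{eq:main}, for $\Z^d$ as well as for the half-space and the slabs.

\section{Transience above the tree threshold}\label{sec:trans}

We fix
\[
W=(1+60\theta)W_*(d),\qquad\ell=\lambda^{27},\qquad w=\ell^2W,\qquad\sigma=\log(1/w).
\]
Note that
\begin{equation}\label{eq:sigma}
\sigma=2\lambda\big(1-26\theta+O(1/\lambda)\big)\in[\lambda,2\lambda].
\end{equation}

\begin{prop}\label{prop:L2}
Let $\G$ be $\Z^d$, the half-space or one of the slabs of Corollary~\ref{cor}, with all weights equal to $W$. There is an exhaustion $(U_I)$ of $\G$ such that $\E[\psi_{U_I}(0)^2]\le\exp(\lambda^{13})$ for all $I$.
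\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}]
By Proposition~\ref{prop:L2}, the martingale is uniformly integrable, so $\E[\psi_\infty]=1$. Hence the critical weight of $\G$ is at most $W$. The lower bounds were obtained in Section~\ref{sec:rec}. Finally, it is proved in~\cite[Section 2]{BLPS} that, for $d\ge4$ and above the critical weight of any slab, the martingale of $\Z^d$ is bounded in every $L^p$. Thus $W_c(\Z^d)\le W_c^{(p)}\le W$.
\end{proof}

\subsection{The auxiliary one dimensional estimates}

We collect what is needed about a single edge and a single walk. The proofs are in Appendix~\ref{app:1d}.

\begin{lem}\label{lem:IG}
Let $w$ be small enough, and write $\sigma=\log(1/w)$ and $\mu=\mu(w)$.
\begin{enumerate}[(i)]
\item $\mu=\sqrt{2w/\pi}\,(\sigma+O(1))$.
\item The law $\widetilde\P(dx)=\mu^{-1}e^{x/2}\,\P(\log A_w\in dx)$ is symmetric, with variance at most $2\sigma^2$. For $0\le\tau\le1/\sigma$, we have $\E[A_w^{1/2+\tau}]\le\mu\,(1+\tau^2\sigma^2)$.
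\item $\P(A_w<w^2)\le e^{-1/(8w)}$, and $\E[A_w^r]\le Cw^r$ for $0\le r\le1/3$.
\end{enumerate}
\end{lem}

For a function $f$ on $\Z^D$, put $Pf(z)=D^{-1}\sum_{j=1}^Df(z-e_j)$. Let $q_t=\|P^t\delta_0\|^2$. This is the probability that two independent oriented walks from $0$ are at the same place at time $t$. It is nonincreasing in $t$, because $P$ is a contraction of $\ell^2(\Z^D)$.

\begin{lem}\label{lem:collision}
If $D$ is large enough and $8\le L\le D^{1/4}$, then $\sum_{t\ge L}q_t\le D^{-L/2}$.
\end{lem}

\subsection{Moving the mass to infinity}

Let $D=\lfloor d/\lambda\rfloor$ and $n=d-D-1$, and write $\Z^d=\Z^n\times\Z^D\times\Z$. The \emph{level} of a vertex $(x,z,\cdot)$ is $z_1+\dots+z_D$. For $z\in\Z^D$, we call $\Z^n\times\{z\}\times\{0\}$ the \emph{sheet} $z$, and $\Z^n\times\{z\}\times\{1\}$ its \emph{upper copy}. The mass will travel on the sheets. The upper copies serve as room for the trees, through the following lemma. Put
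\[
\Gamma=\exp(2\sigma^{12}),\qquad\varepsilon=\exp(-\sigma^{13}/2).
\]

\begin{lem}\label{lem:atom}
Suppose that the current network is a subgraph of $\Z^d$ with weights $W$, and that it contains the sheet $z$, its upper copy and all the edges among their vertices. Suppose that the upper copy carries no mass. Let $o=(x,z,0)$, and assume that $U$ contains the vertices $(x',z,0)$ and $(x',z,1)$ with $\|x'-x\|_\infty\le1$.

Then there is a strategy that replaces the mass $m(o)\delta_o$ by $m(o)Y$, where $Y$ is a random mass on the vertices $(x',z,0)$ with $\|x'-x\|_\infty\le1$, and
\[
\E[|Y|]=1,\qquad\E[|Y|^2]\le\Gamma,\qquad\E[\|Y\|^2]\le\varepsilon.
\]
The law of $Y$ does not depend on the rest of the state. The strategy removes only vertices of the upper copy and possibly $o$. It leaves in place all the other mass, and all the edges between the remaining vertices.
\end{lem}

We first deduce the proposition from this lemma.

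\begin{proof}[Proof of Proposition~\ref{prop:L2}]
Let $L=\lceil\sigma^{12}\rceil$. Let $U_I$ be the set of vertices of $\G$ that lie in $[-IL,IL]^d$ and have level less than $IL$. These sets are finite and connected, and they increase to $\G$. We fix $I$, start from $m_0=\delta_0$, and perform $I$ rounds, numbered $0,\dots,I-1$. At the start of round $i$, the mass $m_i$ lies on sheets of level $iL$, and no vertex of level $iL$ or more has been removed. The round has two stages.

\emph{Spreading.} In each sheet that carries mass, choose a vertex of maximal mass, called the leader, and apply Lemma~\ref{lem:atom} to it. Denote the resulting mass by $m_i'$.

\emph{Transport.} Push every vertex $(x,z,0)$ that carries mass along the $D$ edges to $(x,z+e_j,0)$, with weight $W$. Do this $L$ times in all, and denote the result by $m_{i+1}$.

All the vertices on which we operate belong to $U_I$, and $m_I$ is supported outside $U_I$. By~\eqref{eq:strategy}, it is enough to bound $\E[|m_I|^2]$. We omit the last coordinate and set
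\[
\Delta_i=\E[\|m_i\|^2],\qquad\Delta_i'=\E[\|m_i'\|^2],\qquad J_i=\E\Big[\sum_z\sum_{x\ne x'}m_i(x,z)\,m_i(x',z)\Big].
\]
These quantities are finite, with $\Delta_0=1$ and $J_0=0$. We prove three inequalities between them.

If $x^*$ is the leader of the sheet $z$, then
\[
\sum_{x\ne x^*}m_i(x,z)^2\le\sum_{x\ne x^*}m_i(x,z)\,m_i(x^*,z)\le\frac12\sum_{x\ne x'}m_i(x,z)\,m_i(x',z).
\]
Using $\|f+g\|^2\le2\|f\|^2+2\|g\|^2$ and Lemma~\ref{lem:atom}, we obtain
\begin{equation}\label{eq:one}
\Delta_i'\le J_i+2\varepsilon\Delta_i.
\end{equation}

One step of transport maps $m(x,\cdot)$ to $P\big(A(x,\cdot)\,m(x,\cdot)\big)$. Here the $A(x,z)$ are independent, with mean $1$ and variance $v:=1/(DW)$. The conditional mean of the new squared norm is
\[
\sum_x\|Pm(x,\cdot)\|^2+\frac vD\|m\|^2\le\alpha\|m\|^2,\qquad\alpha:=1+\frac1{D^2W}.
\]
So $\E[\|m\|^2]\le\alpha^L\Delta_i'$ during the whole transport stage of round $i$. In particular,
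\begin{equation}\label{eq:two}
\Delta_{i+1}\le\alpha^L\Delta_i'.
\end{equation}

To bound $J_{i+1}$, we follow the total mass $M(z)=\sum_xm(x,z)$ of each sheet. A spreading stage maps $M$ to $M+\xi$, and a step of transport maps $M$ to $P(M+\xi)$. In both cases, given the past, the variables $\xi(z)$ are centred and independent. Moreover, in round $j$,
\begin{equation}\label{eq:noise}
\E[\|\xi\|^2]\le
\begin{cases}
\Gamma\Delta_j&\text{for the spreading stage,}\\
v\alpha^L\Delta_j'&\text{for each of the $L$ steps of transport.}
\end{cases}
\end{equation}
It follows that $\E[\|P^t\xi\|^2]=q_t\,\E[\|\xi\|^2]$, and that the contributions of different noises $\xi$ are orthogonal.

Given $m_i'$, the functions $m_{i+1}(x,\cdot)$ are independent for different $x$, with means $P^Lm_i'(x,\cdot)$. Hence $J_{i+1}\le\E[\|P^LM_i'\|^2]$, where $M_i'(z)=\sum_xm_i'(x,z)$. We expand $P^LM_i'$ in terms of $\delta_0$ and of the earlier noises. The spreading noise of round $j\le i$ is acted on by $P^{(i+1-j)L}$. Each transport noise of round $j<i$ is acted on by $P^t$ for some $t\ge(i-j)L$. Therefore
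\begin{equation}\label{eq:three}
J_{i+1}\le q_{(i+1)L}+\Gamma\sum_{j\le i}q_{(i+1-j)L}\,\Delta_j+Lv\alpha^L\sum_{j<i}q_{(i-j)L}\,\Delta_j'.
\end{equation}

Now put $Q=\sum_{t\ge L}q_t$ and $\Theta=\alpha^L\sum_{i<I}\Delta_i'$. By~\eqref{eq:two} and~\eqref{eq:three},
\[
\sum_{i<I}\Delta_i\le1+\Theta,\qquad\sum_{i<I}J_i\le Q\,(1+\Gamma+Lv)(1+\Theta).
\]
Inserting these bounds in~\eqref{eq:one} gives
\[
\Theta\le\alpha^L\big(Q(1+\Gamma+Lv)+2\varepsilon\big)(1+\Theta).
\]
We have $\alpha\le\lambda^5$, $v\le d^2$ and $\log D\ge\sigma/3$. Thus $\alpha^L$ and $1+\Gamma+Lv$ are both at most $\exp(C\sigma^{12}\log\sigma)$, whereas $Q\le\exp(-\sigma^{13}/6)$ by Lemma~\ref{lem:collision}. So $\Theta\le\frac12(1+\Theta)$ for large $d$, that is, $\Theta\le1$.

Finally, the total mass is a martingale with increments $\sum_z\xi(z)$. By~\eqref{eq:noise},
\[
\E[|m_I|^2]\le1+\Gamma(1+\Theta)+Lv\Theta\le1+2\Gamma+Lv\le\exp(\lambda^{13}).\qedhere
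\]
\end{proof}

\subsection{Building a tree in the lattice}

Lemma~\ref{lem:atom} rests on two facts. The first is that sparse site percolation contains deep regular trees. Let
\[
r=\lfloor\lambda^{26}\rfloor,\qquad p=\frac{1-1/\lambda}{\ell},\qquad b=\Big\lfloor\frac{2d}{\ell}\Big(1-\frac5\lambda\Big)\Big\rfloor-1,
\]
and let $\mathcal Q$ be the set of $y\in\{-1,0,1\}^n$ with $1\le\|y\|_1\le r$. A $(b+1)$-ary tree of depth $h$ is a rooted tree with $h$ generations below the root, in which every vertex outside the last generation has $b+1$ children.

\begin{lem}\label{lem:perc}
Declare the points of $\mathcal Q$ open independently with probability $p$. With probability at least $1-e^{-\sqrt d}$, the open subgraph contains a $(b+1)$-ary tree of depth $r-1$ whose root is a neighbour of the origin.
\end{lem}

The proof is in Appendix~\ref{app:perc}. The second fact is that a slightly supercritical tree can spread an atom. The next statement concerns arbitrary $w$ and $b$.

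\begin{lem}\label{lem:spread}
Let $w$ be small enough, let $\sigma=\log(1/w)$, and let the integer $b$ satisfy
\begin{equation}\label{eq:super}
1/\sigma\le\log\big(b\mu(w)\big)\le1.
\end{equation}
Suppose that $U$ contains a $(b+1)$-ary tree $\T$ of depth at least $3\sigma^{25}$, with edge weights $w$, on which the only mass is a unit mass at the root. There is a strategy that turns this mass into a random mass $Y$ on $\T$, with
\[
\E[|Y|]=1,\qquad\E[|Y|^2]\le\exp(\sigma^{12}+3),\qquad\E[\|Y\|^2]\le2^{-\sigma^{13}}.
\]
The strategy removes only vertices of $\T$ and creates edges only between vertices of $\T$. It does not decrease the weights between the remaining vertices. The law of $Y$ depends only on $b$ and $w$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:atom}]
The operations act linearly on the mass, so we may assume that $m(o)=1$. We thin the vertices $(x+y,z,1)$, $y\in\mathcal Q$, one after the other, with parameters $\ell$ and $p$. This is allowed: when its turn comes, a vertex has total weight $\kappa\le2d\ell W$, and $e^{-4d\ell^2W}\ge1-1/\lambda$. The surviving vertices are independent, as in Lemma~\ref{lem:perc}. An edge between two of them now has weight $\ell^2W=w$, and their other edges have weight $\ell W\ge W$.

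If the tree of Lemma~\ref{lem:perc} does not exist, we remove the surviving vertices and take $Y=\delta_o$.

Otherwise we choose such a tree $\T$. We push $o$ to $(x,z,1)$, and then $(x,z,1)$ to the root of $\T$, each time along one edge with weight $W$. The depth of $\T$ is $r-1\ge3\sigma^{25}$. By Lemma~\ref{lem:IG}(i) and~\eqref{eq:sigma},
\[
b\mu(w)=\big(1+O(1/\lambda)\big)\,2d\sqrt{2W/\pi}\;\sigma=(1+30\theta)(1-26\theta)+O(1/\lambda)=1+4\theta+O(1/\lambda).
\]
So~\eqref{eq:super} holds, and we apply Lemma~\ref{lem:spread}. Next we push each vertex $(x+y,z,1)$ that carries mass to $(x+y,z,0)$, with weight $W$. This vertex is still present, since $y\ne0$. Last, we remove what is left of the thinned vertices.

The pushes preserve the mean. Each of the three layers of pushes multiplies $\E[|Y|^2]$ and $\E[\|Y\|^2]$ by at most $1+1/W\le e^{3\lambda}$. Altogether,
\[
\E[|Y|^2]\le e^{9\lambda}e^{\sigma^{12}+3}\le\Gamma,\qquad\E[\|Y\|^2]\le e^{9\lambda}2^{-\sigma^{13}}+e^{-\sqrt d}\le\varepsilon.\qedhere
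\]
\end{proof}

\subsection{Spreading the mass on a tree}

It remains to establish Lemma~\ref{lem:spread}. We obtain it by iterating a strategy that halves $\E[\|Y\|^2]$.

\begin{lem}\label{lem:block}
Let $w$, $\sigma$ and $b$ be as in Lemma~\ref{lem:spread}, and let $\T$ have depth at least $2\sigma^{12}$. There is a strategy, with the properties listed at the end of that lemma, that produces a mass $Y$ such that
\[
\E[|Y|]=1,\qquad\E[|Y|^2]\le\exp(\sigma^{12}+1),\qquad\E[\|Y\|^2]\le1/2.
\]
This mass lies on a single (random) generation, whose depth is at most $2\sigma^{12}$. No descendant of a vertex that carries mass has been removed.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Let $Y_0$ be the unit mass at the root. Obtain $Y_{i+1}$ by applying Lemma~\ref{lem:block} in the subtree of each vertex that carries mass for $Y_i$. These subtrees are disjoint, and the outcomes in them are conditionally independent. Hence $|Y_i|$ is a martingale, and
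\[
\E[\|Y_i\|^2]\le2^{-i},\qquad\E[|Y_{i+1}|^2]\le\E[|Y_i|^2]+e^{\sigma^{12}+1}\,\E[\|Y_i\|^2].
\]
Take $Y=Y_i$ with $i=\lceil\sigma^{13}\rceil$. The depth used is at most $3\sigma^{25}$.
\end{proof}

Here is the idea behind Lemma~\ref{lem:block}. Pushing along $N$ edges with weight $w'$ gives
\begin{equation}\label{eq:push}
\E[|Y|^2]=1+\frac1{Nw'},\qquad\E[\|Y\|^2]=\frac1N+\frac1{N^2w'}.
\end{equation}
So we want to create $N$ edges at the root with $N^2w'$ large. Write $b\mu(w)=e^a$. The branching random walk of Lemma~\ref{lem:CZ} has about $N=e^{ak}$ paths of length $k$ that stay near $0$. Each of them gives an edge, provided that we do not ask for a weight larger than the inverse of the largest value of $e^u$. The maximum of $u$ grows at a speed strictly less than $2a$, because $\E[A_w^s]$ is stationary at $s=\frac12$. This makes $N^2w'$ exponentially large in $k$.

\begin{proof}[Proof of Lemma~\ref{lem:block}]
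Write $\mu=\mu(w)$ and $a=\log(b\mu)\in[1/\sigma,1]$. By Lemma~\ref{lem:IG}(i), we have $e^{\sigma/3}\le b\le e^\sigma$. Set
\[
k=\lceil\sigma^{12}\rceil,\qquad B=2\sigma\sqrt k,\qquad k_0=\lceil15B/\sigma\rceil,\qquad h=k_0+k,\qquad B'=B+2\sigma k_0.
\]
Then $k_0=O(\sigma^6)$, $B'=O(\sigma^7)$ and $h+1\le2\sigma^{12}$. Set also $\Lambda=\sigma^{15/2}$ and
\[
w_1=\exp\{-(2a-\sigma^{-4})h-\Lambda\}\le w,\qquad w_2=\tfrac12w_1e^{-B'},\qquad N=\big\lceil\tfrac14e^{ak-B/2}\big\rceil.
\]
These choices give
\begin{equation}\label{eq:gain}
8\le N\le\tfrac14e^k+1,\qquad\log(N^2w_2)\ge\sigma^{-4}h-2ak_0-O(\Lambda)\ge\sigma^8/2.
\end{equation}

Set aside one child $\rho^*$ of the root $\rho$. Choose a $b$-ary subtree of depth $h$, rooted at $\rho$, that avoids $\rho^*$, and let $S$ be the set of its vertices other than $\rho$. For each $z\in S$ at depth $h$, choose a child $z^+$ and lower the weight of $\{z,z^+\}$ to $w_1$. Delete all the edges that touch $S$, except these and the edges of the subtree. Then integrate out $S$. We claim that
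\begin{equation}\label{eq:claim}
\P\big(\check W_{\rho z^+}\ge w_2\text{ for at least $N$ vertices }z\big)\ge1-w^2.
\end{equation}

The lemma follows from this claim. If the event in~\eqref{eq:claim} occurs, we push $\rho$ along $N$ of the new edges, with weight $w_2$. Otherwise we push it to $\rho^*$, with weight $w$. In both cases we then discard the edges created by the integration. By~\eqref{eq:push} and~\eqref{eq:gain},
\[
\E[\|Y\|^2]\le\frac1N+\frac1{N^2w_2}+w^2\Big(1+\frac1w\Big)\le\frac12,\qquad\E[|Y|^2]\le1+\max\Big(N,\frac1w\Big)\le e^{\sigma^{12}+1}.
\]

We now prove~\eqref{eq:claim}. Apply Lemma~\ref{lem:CZ} to the finite tree formed by $\rho$, $S$ and the vertices $z^+$. By Theorem~\ref{thm:known}(a), this realizes $\beta_S$ in terms of a branching random walk $u$. The variables $A(x)$, $x\in S$, have the law of $A_w$, and the $A(z^+)$ have the law of $A_{w_1}$. Give the edges of this tree the conductances $c_{xy}=W_{xy}e^{u_x+u_y}$.

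\emph{Step 1: the new weights.} We have $\check W_{\rho z^+}=w_1\varphi(z)$, where $\varphi=G_SW_{S,\rho}$. Extend $\varphi$ by $1$ at $\rho$ and by $0$ at all the vertices $z^+$. Then $\beta_x\varphi(x)=\sum_yW_{xy}\varphi(y)$ for $x\in S$. Since $\beta_x=\sum_yW_{xy}e^{u_y-u_x}$, the function $f=e^{-u}\varphi$ is harmonic on $S$ for the conductances $c$. It is thus the voltage equal to $1$ at $\rho$ and to $0$ at the vertices $z^+$. The total current, and hence the current in any edge, is at most
\[
\mathcal C=\sum_zc_{zz^+}=\sum_zw_1e^{2u_z}A(z^+).
\]
Call a vertex $z$ at depth $h$ \emph{good} if $u\ge-B'$ along the whole path from $\rho$ to $z$. Adding the voltage drops along this path gives $1-f(z)\le hw^{-1}e^{2B'}\mathcal C$. If $\mathcal C\le e^{-\Lambda}$, this is at most $\frac12$. So on the event $\{\mathcal C\le e^{-\Lambda}\}$, every good $z$ satisfies
\[
\check W_{\rho z^+}=w_1e^{u_z}f(z)\ge w_2.
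\]

\emph{Step 2: the current is small.} Let $s=\frac12+\sigma^{-3}$. By Lemma~\ref{lem:IG}(ii), and because $a\ge1/\sigma$,
\[
\log\big(b\,\E[A_w^s]\big)\le a+\sigma^{-4}\le a+2a\sigma^{-3}-s\sigma^{-4}=s\,(2a-\sigma^{-4}).
\]
The function $t\mapsto t^{s/2}$ is subadditive. Lemma~\ref{lem:IG}(iii), applied to $A_{w_1}$, therefore gives
\[
\E[\mathcal C^{s/2}]\le w_1^{s/2}\big(b\,\E[A_w^s]\big)^h\,\E[A_{w_1}^{s/2}]\le Cw_1^s\,e^{s(2a-\sigma^{-4})h}=Ce^{-s\Lambda}.
\]
By Markov's inequality, $\P(\mathcal C>e^{-\Lambda})\le Ce^{-\Lambda/4}$.

\emph{Step 3: there are many good vertices.} Fix $y\in S$ at depth $k_0$. Let $Z_y$ be the number of its descendants $z$ at depth $h$ such that $|u-u_y|\le B$ along the path from $y$ to $z$. Let $(R_j)$ be a random walk from $0$ whose steps have the law of $\log A_w$ under $\P$, and the tilted law of Lemma~\ref{lem:IG}(ii) under $\widetilde\P$. Kolmogorov's inequality gives $\widetilde\P(\max_{j\le k}|R_j|>B)\le2\sigma^2k/B^2=\frac12$. Hence
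\[
\E[Z_y]=(b\mu)^k\,\widetilde\E\Big[e^{-R_k/2};\,\max_{j\le k}|R_j|\le B\Big]\ge\tfrac12e^{ak-B/2}.
\]
For the second moment, we sort the pairs of descendants by the generation at which their paths separate. Using $\P(R_j\ge-t)\le\mu^je^{t/2}$, we get
\[
\E[Z_y^2]\le\sum_{j=0}^kb^{2k-j}\,\P(R_j\ge-B)\,\P(R_{k-j}\ge-2B)^2\le(k+1)\,e^{2ak+5B/2}.
\]
The Paley--Zygmund inequality now yields
\[
\P(Z_y\ge N)\ge\frac{e^{-7B/2}}{16(k+1)}\ge e^{-4B}.
\]
The variables $Z_y$ are independent, and there are $b^{k_0}\ge e^{5B}$ of them. So one of them is at least $N$, except with probability at most $\exp(-e^B)$.

By Lemma~\ref{lem:IG}(iii), all the $A(x)$ in the first $k_0$ generations are at least $w^2$, except with probability at most $2e^{\sigma k_0}\exp(-e^\sigma/8)$. When this holds, $u\ge-2\sigma k_0$ in these generations, and every vertex counted by some $Z_y$ is good.

The three exceptional probabilities of Steps 2 and 3 add up to less than $w^2=e^{-2\sigma}$ when $w$ is small. Together with Step 1, this proves~\eqref{eq:claim}.
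\end{proof}

\appendix

\section{Proofs of the one dimensional estimates}\label{app:1d}

\begin{proof}[Proof of Lemma~\ref{lem:IG}]
The substitution $a=e^x$ in~\eqref{eq:IG} gives
\[
e^{x/2}\,\P(\log A_w\in dx)=\sqrt{w/2\pi}\;e^w\,e^{-w\cosh x}\,dx.
\]
So $\widetilde\P$ is symmetric, and $\mu=\sqrt{2w/\pi}\,e^wK_0(w)$ with $K_0(w)=\int_0^\infty e^{-w\cosh x}dx$. The classical estimate $K_0(w)=\sigma+O(1)$ proves (i).

For (ii), we split the following integral at $x=\sigma$ and use $w\cosh(\sigma+y)\ge e^y/2$:
\[
\int_0^\infty\cosh(x/\sigma)\,e^{-w\cosh x}dx\le\sigma\cosh1+\int_0^\infty e^{1+y}e^{-e^y/2}dy=\sigma\cosh1+O(1).
\]
As $\cosh1<2$, it follows that $\widetilde\E[\cosh(x/\sigma)-1]\le1$ for small $w$. The power series of $\cosh$ shows that
\[
x^2\le2\sigma^2\big(\cosh(x/\sigma)-1\big),\qquad\cosh(\tau x)-1\le\tau^2\sigma^2\big(\cosh(x/\sigma)-1\big)\quad\text{for }0\le\tau\le1/\sigma.
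\]
Since $\E[A_w^{1/2+\tau}]=\mu\,\widetilde\E[\cosh(\tau x)]$, both assertions follow.

For (iii), write $A_w=wT_w$. If $T_w<w$, the driving Brownian motion falls by at least $1-w^2\ge\frac12$ before time $w$. This has probability at most $e^{-1/(8w)}$. Finally, $T_w$ is stochastically smaller than $T_0$, which has the law of $\mathcal N^{-2}$ for a standard Gaussian $\mathcal N$. Thus $\E[A_w^r]\le w^r\,\E[|\mathcal N|^{-2r}]\le Cw^r$ for $r\le1/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collision}]
We have $q_t\le p_t:=\max_zP^t\delta_0(z)$, and $p_t$ is nonincreasing. Since $p_L\le L!/D^L\le D^{-3L/4}$, the terms with $L\le t<D$ contribute at most $D^{1-3L/4}\le\frac12D^{-L/2}$. A multinomial coefficient is largest when its parts are equal, so Stirling's formula gives
\[
p_{jD}=\frac{(jD)!}{D^{jD}(j!)^D}\le e\sqrt{jD}\,(2\pi j)^{-D/2}.
\]
The terms with $t\ge D$ therefore contribute at most $D\sum_{j\ge1}p_{jD}\le e^{-D/2}$. For large $D$, this is at most $\frac12D^{-L/2}$.
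\end{proof}

\section{Trees in sparse percolation}\label{app:perc}

\begin{proof}[Proof of Lemma~\ref{lem:perc}]
Regard the origin as open. A \emph{predecessor} of $y\in\mathcal Q$ is a point obtained by setting one nonzero coordinate of $y$ to $0$. Say that $y$ is a \emph{child} of its predecessor $x$ if $y$ is open and all its other predecessors are closed. Two distinct open points have no common child. So the descendants of the origin form a tree of open points, whose edges are edges of $\Z^n$.

Fix $x\in\{-1,0,1\}^n$ with $\|x\|_1=j<r$. Its possible children are the $2(n-j)$ points $x\pm e_i$ with $x_i=0$. Whether $x\pm e_i$ is a child depends on its own state and on the states of its $j$ other predecessors. All these points have $i$-th coordinate $\pm1$ and vanish outside $\{i\}\cup\operatorname{supp}x$. The sets of points attached to different choices of $(i,\pm)$ are thus disjoint. Hence the number of children of $x$ is binomial, with parameters $2(n-j)$ and $p(1-p)^j$.

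Its mean is at most $2d/\ell$. Since $rp\le1/\lambda$, the mean is also at least
\[
2(n-r)\,p\,(1-rp)\ge\frac{2d}{\ell}\Big(1-\frac4\lambda\Big)\ge b+1+\frac{2d}{\ell\lambda}.
\]
By Chernoff's bound, $x$ has fewer than $b+1$ children with probability at most $\exp\{-d/(\ell\lambda^2)\}$. There are at most $(2d+1)^r$ points $x$, and
\[
(2d+1)^r\exp\{-d/(\ell\lambda^2)\}\le e^{-\sqrt d}
\]
for large $d$. Outside an event of this probability, all of them have at least $b+1$ children. Any child of the origin is then the root of a tree as required.
\end{proof}

\end{document}
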